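\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\dist{\mathrm{dist}}
\def\HV{\mathcal H^\infty(\mathcal V)}
\def\G{\mathcal G}
\def\e{\varepsilon}
\def\cD{\overline{\mathbb D}}

\begin{document}
\title{Spectra and the $\tau_\omega=\tau_\delta$ problem on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the compact-ported topology $\tau_\omega$ and the bornological topology $\tau_\delta$ coincide on $H(U)$ for every open subset $U$ of a separable Banach space with the bounded approximation property, and for every connected Riemann domain over such a space. This was known for balanced sets and for some special non-balanced domains. We first use the spectrum of $H(U)$ to replace $U$ by a pseudoconvex Riemann domain. We then prove an approximation theorem with exponential bounds on such domains, and use it to construct a compact set porting a given seminorm. It follows that $(H(U),\tau_\omega)$ is barrelled and bornological, and that $(H(U),\tau_\delta)$ is complete.
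\end{abstract}

\maketitle

\section*{Introduction}

Let $U$ be an open subset of a complex Banach space, and let $p$ be a seminorm on $H(U)$ which is bounded on every locally bounded family of functions. Is there a compact set $K\subset U$ such that $p$ is dominated by a multiple of the supremum on each neighbourhood of $K$? This is the $\tau_\omega=\tau_\delta$ problem, and it amounts to asking whether Nachbin's compact-ported topology is bornological. In $\mathbb C^n$, local compactness gives the answer at once. In infinite dimensions the standard tool is the Taylor expansion around a centre of $U$, which a general domain does not have. As far as we know, the problem for general $U$ has remained open even in $\ell_2$ and in $c_0$. We show in Theorem~\ref{main} that the answer is affirmative for every open subset of a separable Banach space with the bounded approximation property, and for every connected Riemann domain over such a space.

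Our starting point is the method used by Carando and Muro \cite{CarMur12} for functions of bounded type. They regard a point of the envelope of holomorphy as a homomorphism dominated by a subset of the original domain. By translating this homomorphism, they carry estimates from the domain to a whole ball in the envelope. In their setting the dominating set cannot always be chosen uniformly, and extensions may fail to be of bounded type. For compact sets it can be chosen uniformly. In Section~\ref{sec-spectrum} we use this to reduce the problem, over any Banach space, to pseudoconvex Riemann domains (Proposition~\ref{reduction}).

Section~\ref{sec-approx} deals with a pseudoconvex Riemann domain over a space with a Schauder basis. We approximate functions of finitely many variables by functions defined on the whole domain, in such a way that an error $e^{-k}$ costs only exponential growth in $k$ (Proposition~\ref{operators}).

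In Section~\ref{sec-main} we expand functions in Taylor series in the directions transversal to a finite dimensional section. The exponential bounds show that a $\tau_\delta$-continuous seminorm is very small on the terms which have a fixed proportion of their degree in distant coordinates (Lemma~\ref{tails}). From this we build the compact set. The last section contains some consequences and a comment on the hypotheses.

\medskip

The topology $\tau_\omega$ is due to Nachbin \cite{Nac69}, and $\tau_\delta$ to Coeur\'e \cite{Coe70} and Nachbin \cite{Nac70}. Dineen showed that they differ on $H(\ell_\infty)$ \cite{Din71}, and that they agree on balanced open subsets of spaces with an unconditional basis \cite{Din72}. Coeur\'e \cite{Coe71} treated a class of spaces which includes $L^1$. Mujica \cite{Muj97} and Dineen (see \cite[Chapter 4]{Din99}) obtained the equality for balanced open subsets of separable spaces with the bounded approximation property. Ansemil, L\'opez-Salazar and Ponte \cite{AnsLopPon14} later studied several particular types of non-balanced domains. These are the closest results that we know of.

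Several of our tools come from earlier work. The analytic structure on the spectrum of $H(U)$ is due to Alexander \cite{Ale68}; its counterpart for bounded type, on which \cite{CarMur12} relies, is in \cite{AroGalGarMae96}. Mujica \cite{Muj85} used approximation on Riemann domains to compare $\tau_\omega$ with the compact-open topology in Fr\'echet--Schwartz spaces. Successive approximation along finite dimensional sections is the method of Gruman and Kiselman \cite{GruKis72}, extended to Riemann domains by Schottenloher \cite{Sch76}. Expansions along the fibres over such sections also appear in Lempert's work \cite{Lem00}. Sorting polynomials by their degree in the tail of a basis goes back to the proofs for balanced sets. What we add is a quantitative form of the Gruman--Kiselman construction, which allows this sorting to be done on a domain without a centre.

\bigskip

All Banach spaces are complex, and $\cD$ is the closed unit disc. A \emph{Riemann domain} $(X,q)$ over $E$ is a Hausdorff space with a local homeomorphism $q:X\to E$. We write $\dist_X(x)$ for the supremum of the radii of the balls centred at $q(x)$ onto which $q$ maps an open neighbourhood of $x$ homeomorphically, and $\dist_X(A)=\inf_A\dist_X$. For $\|v\|<\dist_X(x)$, the point of such a neighbourhood lying over $q(x)+v$ is denoted by $x+v$, and $B(x,t)=\{x+v:\|v\|<t\}$. We have $|\dist_X(x+v)-\dist_X(x)|\le\|v\|$ when these distances are finite, and $(x+v)+w=x+(v+w)$ whenever both sides are defined. The domain is \emph{pseudoconvex} if $-\log\dist_X$ is plurisubharmonic. For $f\in H(X)$, we let $P_df(x)$ be the $d$-homogeneous term of the Taylor series of $f$ at $x$, and $\|f\|_A=\sup_A|f|$.

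A set $A\subset X$ \emph{carries} a seminorm $p$ on $H(X)$ if there is $C>0$ with $p(f)\le C\|f\|_A$ for all $f\in H(X)$; the right-hand side may be infinite. The seminorm is $\tau_\omega$-continuous if it is \emph{ported} by some compact set $K$, that is, carried by every neighbourhood of $K$. It is $\tau_\delta$-continuous if every increasing countable open cover of $X$ has a member which carries it. Clearly $\tau_\omega\le\tau_\delta$. A $\tau_\delta$-continuous seminorm is bounded on every locally bounded sequence $(f_j)_j$, since the interiors of the sets $\{\sup_j|f_j|\le m\}$ form such a cover.

Our general references are \cite{Din99,Muj86} for infinite dimensional holomorphy and \cite{Hor90} for Stein manifolds.

\section{The spectrum of $H(U)$}\label{sec-spectrum}

Let $(U,q)$ be a connected Riemann domain over an arbitrary Banach space $E$. For a non-zero homomorphism $\varphi:H(U)\to\mathbb C$ and $A\subset U$, we write $\varphi\prec A$ if $|\varphi(f)|\le\|f\|_A$ for all $f$. Let $S(U)$ be the set of those $\varphi$ which satisfy $\varphi\prec A$ for some compact set $A$. By the Mackey--Arens theorem, each $\varphi\in S(U)$ determines a point $\pi(\varphi)\in E$ such that $\varphi(\gamma\circ q)=\gamma(\pi(\varphi))$ for all $\gamma\in E'$.

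Suppose that $A$ is compact, $\varphi\prec A$ and $\|v\|<\dist_U(A)$. Put
$$
\varphi^v(f)=\sum_{d=0}^\infty\varphi\big(P_df(\cdot)(v)\big).
$$
If $t>1$ and $t\|v\|<\dist_U(A)$, Cauchy's inequalities bound the $d$-th term by $t^{-d}\|f\|_{A+t\cD v}$. So $\varphi^v$ is well defined, and it is multiplicative by the Leibniz rule. Applying the resulting bound to the powers of $f$, and then letting $t\to1$, we obtain
\begin{equation}\label{translate}
\varphi^v\prec A+\cD v .
\end{equation}

We use the following form of Alexander's theorem (\cite{Ale68}; see also \cite[Chapter XIII]{Muj86}). The pair $(S(U),\pi)$ is a Riemann domain over $E$ in which, for $\varphi$, $A$ and $v$ as above,
\begin{equation}\label{distance}
\dist_{S(U)}(\varphi)\ge\dist_U(A)\qquad\text{and}\qquad \varphi+v=\varphi^v .
\end{equation}
The evaluation map $\delta:U\to S(U)$ is continuous and satisfies $\pi\circ\delta=q$. Each $f\in H(U)$ has a holomorphic Gelfand transform $\widehat f(\varphi)=\varphi(f)$, and $\widehat f\circ\delta=f$.

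The next lemma is the uniform domination mentioned in the Introduction.

\begin{lemma}\label{uniform}
For every compact set $L\subset S(U)$ there is a compact set $K\subset U$ such that:
\begin{enumerate}
\item[\rm(a)] $\varphi\prec K$ for every $\varphi\in L$;
\item[\rm(b)] for each open set $W\supset K$ there is an open set $W'\supset L$ with $\|\widehat f\|_{W'}\le\|f\|_W$ for all $f\in H(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cover $L$ by finitely many balls $B(\varphi_i,t_i)$, where $\varphi_i\prec A_i$, the set $A_i$ is compact and $t_i<\dist_U(A_i)$. The set $\{\varphi_i+v:\|v\|\le t_i\}$ is closed in $S(U)$. Hence
$$
M_i=\{v\in E:\ \|v\|\le t_i,\ \varphi_i+v\in L\}
$$
is compact, and so is $K=\bigcup_i(A_i+\cD M_i)$. Now (a) follows from \eqref{translate} and \eqref{distance}.

Given $W$, choose $0<t<\dist_U(K)$ with $K+B(0,t)\subset W$. For $\varphi\in L$ and $\|v\|<t$, part (a) and \eqref{translate} give $\varphi+v\prec W$. Thus $W'=\bigcup_{\varphi\in L}B(\varphi,t)$ satisfies (b).
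\end{proof}

Recall that a Riemann domain $X$ is pseudoconvex if the $H(X)$-hull $\widehat L$ of each compact set $L$ satisfies $\dist_X(\widehat L)>0$ (see \cite[Chapters XI and XII]{Muj86}).

\begin{proposition}\label{reduction}
Let $X$ be the connected component of $S(U)$ which contains $\delta(U)$. Then $X$ is pseudoconvex. If $\tau_\omega=\tau_\delta$ on $H(X)$, then $\tau_\omega=\tau_\delta$ on $H(U)$.
\end{proposition}
\begin{proof}
Let $L\subset X$ be compact and take $K$ from Lemma~\ref{uniform}. If $\psi\in\widehat L$, then $|\psi(f)|\le\|\widehat f\|_L\le\|f\|_K$ for all $f\in H(U)$. By \eqref{distance}, $\dist_X(\widehat L)\ge\dist_U(K)>0$, so $X$ is pseudoconvex.

Now let $p$ be a $\tau_\delta$-continuous seminorm on $H(U)$. Pulling back covers by $\delta$, we see that $\widetilde p(F)=p(F\circ\delta)$ is $\tau_\delta$-continuous on $H(X)$. By hypothesis it is ported by a compact set $L\subset X$. Take $K$, $W$ and $W'$ as in Lemma~\ref{uniform}. For a constant $C$ depending only on $W'$,
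$$
p(f)=\widetilde p\big(\widehat f|_X\big)\le C\|\widehat f\|_{W'}\le C\|f\|_W .
$$
Therefore $K$ ports $p$.
\end{proof}

\section{Approximation on pseudoconvex domains}\label{sec-approx}

In this section $E$ is an infinite dimensional Banach space with a Schauder basis, and $(X,q)$ is a connected pseudoconvex Riemann domain over $E$. Let $T_n$ be the basis projections. After renorming $E$, we may assume that all the operators $T_n$, $I-T_n$ and $T_m-T_n$ have norm at most one. After translating $q$, we may also assume that $0\in q(X)$. We set
$$
E^n=\ker T_n,\qquad X_n=q^{-1}(T_nE),\qquad y_n(x)=q(x)-T_nq(x),
$$
and $r(x)=\min\{\dist_X(x),1\}$. The function $-\log r$ is continuous and plurisubharmonic. The space $X$ is second countable by the Poincar\'e--Volterra theorem. Each $X_n$ is a pseudoconvex Riemann domain over the finite dimensional space $T_nE$. By Oka's theorem it is a Stein manifold, possibly disconnected. On the open set
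$$
\Omega_n=\{x\in X:\|y_n(x)\|<r(x)\}
$$
the formula $\sigma_n(x)=x-y_n(x)$ defines a holomorphic map $\sigma_n:\Omega_n\to X_n$.

Since $\bigcup_nX_n$ is dense in $X$, we can fix a dense sequence $(a_i)_i$ in $X$, with repetitions allowed, such that $a_i\in X_i$. For $0<t\le1/3$ let
$$
V_n(t)=\bigcup_{i\le n}B\big(a_i,t\,r(a_i)\big).
$$
For each $t$ these sets form an increasing open cover of $X$. Let $m\ge n$ and $x=a_i+v\in V_n(t)$, where $i\le n$ and $\|v\|<t\,r(a_i)$. Then $y_m(x)=v-T_mv$ and $r(x)>(1-t)r(a_i)$. Hence $x\in\Omega_m$ and $\sigma_m(x)=a_i+T_mv$, and also $r(\sigma_m(x))>(1-t)r(a_i)$. It follows that, on $V_n(t)$,
\begin{equation}\label{geometry}
\sigma_n\circ\sigma_m=\sigma_n,\qquad
\|y_m\|\le\frac t{1-t}\,\min\{r,\ r\circ\sigma_m\}.
\end{equation}
Moreover, $\sigma_m$ maps $V_n(t)$ into $V_n(t)\cap X_m$, which is relatively compact in $X_m$.

We write $V_n=V_n(1/3)$, and we let $L_n$ be the $H(X_n)$-hull of the closure of $V_n\cap X_n$. This is a compact subset of $X_n$. Finally, we put
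$$
\HV=\{f\in H(X):\ \|f\|_{V_n}<\infty\text{ for every }n\}.
$$

\begin{proposition}\label{operators}
Let $\omega$ be a relatively compact open neighbourhood of $L_n$ in $X_n$. There are constants $c_m$ and linear operators $R_k:H^\infty(\omega)\to\HV$ such that, for all $k,m\ge1$ and $h\in H^\infty(\omega)$,
$$
\|R_kh-h\circ\sigma_n\|_{V_n}\le e^{-k}\|h\|_\omega
\qquad\text{and}\qquad
\|R_kh\|_{V_m}\le e^{c_mk}\|h\|_\omega .
$$
\end{proposition}

The proof iterates a finite dimensional statement of Bernstein--Walsh type. This statement is classical, but we need linear operators and so we include the argument.

\begin{lemma}\label{stein}
Let $Z$ be a Stein manifold, $L\subset Z$ a holomorphically convex compact set and $\omega\supset L$ an open set. There are linear operators $S_k:H^\infty(\omega)\to H(Z)$, $k\ge1$, such that
$$
\|S_kh-h\|_L\le e^{-k}\|h\|_\omega
\qquad\text{and}\qquad
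\|S_kh\|_M\le e^{c(M)k}\|h\|_\omega
$$
for every compact set $M\subset Z$, where $c(M)$ does not depend on $k$ or $h$.
\end{lemma}
\begin{proof}
We use the maximum norm $|\cdot|$ on coordinate spaces. Take a proper holomorphic embedding $G_0$ of $Z$ into some $\mathbb C^\nu$, with $|G_0|<1$ on $L$. The compact set $\{|G_0|\le1\}\setminus\omega$ does not meet $L$. Since $L$ is holomorphically convex, we can add finitely many components to $G_0$ and obtain a proper embedding $G:Z\to\mathbb C^\mu$ such that $\|G\|_L<1$ and $G^{-1}(\Delta)\subset\omega$. Here $\Delta$ is the open unit polydisc. Fix $\|G\|_L<s_1<s_2<s_3<1$.

By Cartan's extension theorem, $F\mapsto F\circ G$ maps $H(\Delta)$ onto $H(G^{-1}(\Delta))$. By the open mapping theorem, each $h\in H^\infty(\omega)$ has a preimage with $\|F\|_{s_3\Delta}\le C\|h\|_\omega$. Among the square integrable holomorphic functions $F$ on $s_3\Delta$ which satisfy $F\circ G=h$ on $G^{-1}(s_3\Delta)$, let $\Lambda h$ be the one of least $L^2$ norm. Then $\Lambda$ is linear and $\|\Lambda h\|_{s_2\Delta}\le C'\|h\|_\omega$. The homogeneous Taylor terms $Q_l$ of $\Lambda h$ at the origin therefore satisfy
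$$
|Q_l(w)|\le C'(|w|/s_2)^l\,\|h\|_\omega\qquad(w\in\mathbb C^\mu).
$$
Choose $b\in\mathbb N$ with $C'\sum_{l>bk}(s_1/s_2)^l\le e^{-k}$ for all $k\ge1$, and put $S_kh=\sum_{l\le bk}Q_l\circ G$. Both estimates follow from the last inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{operators}]
For $m\ge n$ we construct functions $h_m\in H(X_m)$, depending on $k$ and linearly on $h$, such that
\begin{equation}\label{growth}
\|h_m\|_M\le e^{c(m,M)k}\|h\|_\omega\qquad\text{for every compact set }M\subset X_m .
\end{equation}
None of the sets and constants chosen below will depend on $k$ or $h$. To begin, apply Lemma~\ref{stein} to $X_n$, $L_n$ and $\omega$, and put $h_n=S_{2k}h$. Then
$$
\|h_n\circ\sigma_n-h\circ\sigma_n\|_{V_n}\le e^{-2k}\|h\|_\omega .
$$

Suppose that $h_m$ has been defined. Let $L$ be the $H(X_{m+1})$-hull of the closure of $V_m\cap X_{m+1}$. The plurisubharmonic function $\log\|y_m\|-\log r$ is at most $-\log2$ on that closure, by \eqref{geometry}. In a Stein manifold, the holomorphic and plurisubharmonic hulls of a compact set are equal. Hence the same bound holds on $L$, and so $L\subset\Omega_m$.

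Take an open neighbourhood $\omega'$ of $L$ which is relatively compact in $\Omega_m\cap X_{m+1}$. By \eqref{growth}, there is $b\in\mathbb N$ with $\|h_m\circ\sigma_m\|_{\omega'}\le e^{bk}\|h\|_\omega$. Let $S'_l$ be the operators given by Lemma~\ref{stein} for $X_{m+1}$, $L$ and $\omega'$, and put
$$
h_{m+1}=S'_{(b+m+2)k}\big(h_m\circ\sigma_m|_{\omega'}\big).
$$
This function satisfies \eqref{growth}. We have $\sigma_{m+1}(V_m)\subset L$, and $\sigma_m\circ\sigma_{m+1}=\sigma_m$ on $V_m$. Therefore
$$
\|h_{m+1}\circ\sigma_{m+1}-h_m\circ\sigma_m\|_{V_m}\le e^{-(m+2)k}\|h\|_\omega .
$$

The functions $h_m\circ\sigma_m$ thus converge uniformly on each $V_l$ to a function $R_kh\in H(X)$. Since $\sum_{l\ge2}e^{-lk}\le e^{-k}$, the first estimate holds. For $m\ge n$ we also have $\|R_kh\|_{V_m}\le\|h_m\|_{L_m}+\|h\|_\omega$, which together with \eqref{growth} gives the second one. For $m<n$ we take $c_m=c_n$.
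\end{proof}

Linearity lets us include the remaining variables. For $n$ and $\omega$ as above, let $\G_d(\omega)$ be the space of holomorphic functions $g(s,y)$ on $\omega\times E^n$ which are $d$-homogeneous polynomials in $y$ and satisfy
$$
\|g\|:=\sup\{|g(s,y)|:\ s\in\omega,\ \|y\|\le1\}<\infty .
$$
For such a function we define
$$
g^\sharp(x)=g\big(\sigma_n(x),y_n(x)\big)\quad(x\in V_n),\qquad
\widetilde R_kg(x)=\big[R_k\,g(\cdot,y_n(x))\big](x)\quad(x\in X).
$$

\begin{corollary}\label{polynomial}
If $g\in\G_d(\omega)$, then $\widetilde R_kg\in\HV$ and $\|\widetilde R_kg-g^\sharp\|_{V_n}\le e^{-k}\|g\|$. Moreover,
$$
|\widetilde R_kg(x)|\le e^{c_mk}\sup_{s\in\omega}|g(s,y_n(x))|\qquad(x\in V_m).
$$
\end{corollary}
\begin{proof}
The map $y\mapsto g(\cdot,y)$ is a continuous polynomial from $E^n$ to $H^\infty(\omega)$. Hence $(x,y)\mapsto[R_kg(\cdot,y)](x)$ is separately holomorphic and locally bounded on $X\times E^n$. It is therefore holomorphic, and so is $\widetilde R_kg$. The estimates follow from Proposition~\ref{operators}, because $\|y_n\|\le1$ on $V_n$. Since $y_n$ is bounded on each $V_m$, the last estimate shows that $\widetilde R_kg\in\HV$.
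\end{proof}

Every $f\in H(X)$ gives elements of $\G_d(\omega)$, namely
$$
f_{n,d}(s,y)=P_df(s)(y)\qquad(s\in\omega,\ y\in E^n).
$$
Suppose that $i\le n$, that $0<3\rho\le r(a_i)$ and that $f$ is bounded on $B(a_i,3\rho)$. For $x\in B(a_i,\rho)$ and $|\lambda|\le2$, the point $\sigma_n(x)+\lambda y_n(x)$ lies in $B(a_i,3\rho)$. Cauchy's inequalities give $|f_{n,d}^\sharp(x)|\le2^{-d}\|f\|_{B(a_i,3\rho)}$, and so
\begin{equation}\label{expansion}
f=\sum_{d=0}^\infty f_{n,d}^\sharp\qquad\text{uniformly on }B(a_i,\rho).
\end{equation}

\begin{proposition}\label{density}
The space $\HV$ is $\tau_\delta$-dense in $H(X)$.
\end{proposition}
\begin{proof}
Given $f\in H(X)$, put
$$
\rho_i=\tfrac14\sup\{t\le r(a_i):\ f\text{ is bounded on }B(a_i,t)\},\qquad
O_n=\bigcup_{i\le n}B(a_i,\rho_i).
$$
Then $O_n\subset V_n$, and the sets $O_n$ cover $X$. Indeed, for $x\in X$ choose $t>0$ such that $2t<r(x)$ and $f$ is bounded on $B(x,2t)$. If $a_i\in B(x,t/4)$, then $\rho_i\ge t/4$, and so $x\in B(a_i,\rho_i)$.

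By \eqref{expansion}, $f$ is a uniform limit on $O_n$ of finite sums of the functions $f_{n,d}^\sharp$. By Corollary~\ref{polynomial}, there is then $F_n\in\HV$ with $\|f-F_n\|_{O_n}\le1/n$. Every $\tau_\delta$-continuous seminorm is carried by some $O_m$, so $F_n\to f$ for $\tau_\delta$.
\end{proof}

\section{Coincidence of the two topologies}\label{sec-main}

We can now state our main result.

\begin{theorem}\label{main}
Let $E$ be a separable Banach space with the bounded approximation property. If $U$ is an open subset of $E$, or a connected Riemann domain over $E$, then $\tau_\omega=\tau_\delta$ on $H(U)$.
\end{theorem}

Most of the work lies in the following special case.

\begin{proposition}\label{pseudoconvex}
If $X$ is a connected pseudoconvex Riemann domain over an infinite dimensional Banach space with a Schauder basis, then $\tau_\omega=\tau_\delta$ on $H(X)$.
\end{proposition}

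We keep the notation of Section~\ref{sec-approx} and fix a $\tau_\delta$-continuous seminorm $p$ on $H(X)$. There are $N$ and $C_0>0$ such that
$$
p(f)\le C_0\|f\|_V\quad\text{for all }f\in H(X),\qquad\text{where }V=V_N(1/17).
$$
Hence $p$ induces a seminorm $\overline p\le C_0\|\cdot\|_V$ on the closure in $H^\infty(V)$ of the space $\{f|_V:f\in H(X),\ \|f\|_V<\infty\}$.

Fix a relatively compact open neighbourhood $\omega$ of $L_N$ in $X_N$, and write $\G_d=\G_d(\omega)$. By Corollary~\ref{polynomial}, $g^\sharp|_V$ belongs to the above closure for every $g\in\G_d$. We abbreviate $\overline p(g^\sharp|_V)$ to $\overline p(g)$. We will also use the norm
$$
\|g\|_r=\sup\{|g(s,y)|:\ s\in\omega,\ y\in E^N,\ \|y\|\le r(s)\}.
$$
If $r_0=\inf_\omega r>0$, then $\|g\|\le r_0^{-d}\|g\|_r$. By \eqref{geometry} we have $\|y_N\|\le\frac1{16}\,r\circ\sigma_N$ on $V$, and therefore
\begin{equation}\label{basic}
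\overline p(g)\le C_0\,16^{-d}\|g\|_r\qquad(g\in\G_d).
\end{equation}

For $j>N$ and $0\le\kappa\le d$, we say that $g\in\G_d$ has \emph{degree $\kappa$ beyond $j$} if
$$
g\big(s,T_jy+\lambda(y-T_jy)\big)=\lambda^\kappa g(s,y)
$$
for all $s\in\omega$, $y\in E^N$ and $\lambda\in\mathbb C$. In that case $g$ is homogeneous of degree $d-\kappa$ in $T_jy$. Normalizing the two parts of $y$ separately, we get
\begin{equation}\label{bihomogeneous}
|g(s,y)|\le2^d\|g\|\,\|y\|^{d-\kappa}\|y-T_jy\|^\kappa .
\end{equation}
For these functions, the number $1/16$ in \eqref{basic} can be replaced by an arbitrarily small one.

\begin{lemma}\label{tails}
Let $0<\theta,\eta<1$. For every sufficiently large $j$ there is a constant $C$ with the following property: if $d\ge0$ and $g\in\G_d$ has degree $\kappa\ge\theta d$ beyond $j$, then
$$
\overline p(g)\le C\eta^d\|g\|_r .
$$
\end{lemma}
\begin{proof}
Suppose not. Then for infinitely many $j>\max\{N,C_0\}$ there is $g_j\in\G_{d_j}$, of degree $\kappa_j\ge\theta d_j$ beyond $j$, such that
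$$
\|g_j\|_r=\eta^{-d_j}\qquad\text{and}\qquad\overline p(g_j)>j .
$$
By \eqref{basic}, $d_j\ge1$. Choose $b\in\mathbb N$ with $e^b\ge1/(\eta r_0)$, so that $\|g_j\|\le e^{bd_j}$. Put
$$
F_j=\widetilde R_{bd_j}g_j\in\HV .
$$
Corollary~\ref{polynomial} gives $\|F_j-g_j^\sharp\|_V\le1$, and hence $p(F_j)>j-C_0$. We will reach a contradiction by showing that $(F_j)_j$ is locally bounded.

Let $x_0\in X$ and take $m$ with $x_0\in V_m$. Let $b_m\ge1$ be a bound for $\|y_N\|$ on $V_m$. Note that $y_N(x)-T_jy_N(x)=y_j(x)$. If $x\in V_m$ and $\|y_j(x)\|\le1$, then Corollary~\ref{polynomial} and \eqref{bihomogeneous} give
$$
|F_j(x)|\le\big(A\,\|y_j(x)\|^\theta\big)^{d_j},\qquad\text{where }A=2b_m\,e^{(c_m+1)b}.
$$
The constant $A$ does not depend on $j$. Choose $0<t<r(x_0)/2$ such that $B(x_0,t)\subset V_m$ and $A(2t)^\theta\le1$. For all large $j$ we have $\|y_j(x_0)\|<t$. Then $\|y_j\|<2t$ on $B(x_0,t)$, and so $|F_j|\le1$ on this ball. The finitely many remaining functions $F_j$ are bounded on $V_m$. Thus $(F_j)_j$ is bounded near $x_0$.
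\end{proof}

\begin{proof}[Proof of Proposition~\ref{pseudoconvex}]
We first define the compact set. Put
$$
\e_i=2^{-i-2}\quad(i\ge0),\qquad\theta_i=\frac{2^{-i}}{i+2}\quad(i\ge1).
$$
Then $\sum_{i\ge0}\e_i=1/2$ and $\prod_{i\ge1}\e_i^{\theta_i}=1/2$. By Lemma~\ref{tails}, there are integers $N=j_0<j_1<j_2<\cdots$ and constants $C_i$ such that, for $i\ge1$,
\begin{equation}\label{levels}
\overline p(g)\le C_i(\e_i/4)^d\|g\|_r
\end{equation}
whenever $g\in\G_d$ has degree $\kappa\ge\theta_id$ beyond $j_i$. For $i=0$, inequality \eqref{levels} is just \eqref{basic}, and it holds for every $g\in\G_d$.

The spaces $Z_i=(T_{j_{i+1}}-T_{j_i})E$ are finite dimensional. Hence
$$
M=\Big\{\sum_{i\ge0}z_i:\ z_i\in Z_i,\ \|z_i\|\le\e_i\Big\}
$$
is a compact subset of the closed ball of radius $1/2$, and
$$
K=\{s+r(s)z:\ s\in\overline\omega,\ z\in M\}
$$
is a compact subset of $X$. We claim that
$$
p^*(f)=\sum_{d=0}^\infty\overline p(f_{N,d})
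$$
defines a seminorm on $H(X)$ which is ported by $K$.

Let $W\supset K$ be open and let $f\in H(X)$ be bounded on $W$. By compactness there is $J\ge1$, depending only on $W$, such that
\begin{equation}\label{inW}
s+r(s)(z+w)\in W\qquad\text{for }s\in\overline\omega,\ z\in M,\ \|w\|\le\e_J .
\end{equation}
Write each $y\in E^N$ as $y=z_0+\dots+z_J$, with $z_i\in Z_i$ for $i<J$ and $z_J\in E^{j_J}$. Our choice of norm gives $\|z_i\|\le\|y\|$ for all $i$. There is a corresponding decomposition
$$
f_{N,d}=\sum_{|\alpha|=d}g_\alpha,\qquad\alpha=(\alpha_0,\dots,\alpha_J)\in\mathbb N_0^{J+1},
$$
in which $g_\alpha\in\G_d$ is homogeneous of degree $\alpha_i$ in $z_i$. Explicitly, $g_\alpha(s,y)$ is the coefficient of $\lambda^\alpha$ in the Taylor series of $\lambda\mapsto f(s+\sum_i\lambda_iz_i)$. If $\|y\|\le r(s)$ and $|\lambda_i|\le\e_i$ for all $i$, then $s+\sum_i\lambda_iz_i\in W$ by \eqref{inW}. Cauchy's inequalities give
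\begin{equation}\label{cauchy}
\|g_\alpha\|_r\le\|f\|_W\prod_{l=0}^J\e_l^{-\alpha_l}.
\end{equation}

For $1\le l\le J$, the function $g_\alpha$ has degree $\kappa_l=\alpha_l+\dots+\alpha_J$ beyond $j_l$. Let $i$ be the largest of these indices for which $\kappa_i\ge\theta_id$, and let $i=0$ if there is none. Then \eqref{levels} applies to $g_\alpha$ with this $i$. We have $\e_l\ge\e_i$ for $l\le i$, and $\alpha_l\le\kappa_l<\theta_ld$ for $i<l\le J$. Therefore
$$
\prod_{l=0}^J\e_l^{\alpha_l}\ge\e_i^{\,d}\prod_{l>i}\e_l^{\theta_ld}\ge(\e_i/2)^d .
$$
Together with \eqref{levels} and \eqref{cauchy}, this yields $\overline p(g_\alpha)\le C_i2^{-d}\|f\|_W$. There are at most $(d+1)^J$ multi-indices $\alpha$ with $|\alpha|=d$. Hence
$$
p^*(f)\le\Big(\max_{0\le i\le J}C_i\sum_{d=0}^\infty\frac{(d+1)^J}{2^d}\Big)\|f\|_W .
$$
Every $f\in H(X)$ is bounded on some neighbourhood of $K$, so $p^*$ is finite. The claim is proved.

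It remains to compare $p$ with $p^*$. If $f\in\HV$, we can apply \eqref{expansion} with $n=N$ and $\rho=r(a_i)/17$ for each $i\le N$. This shows that $f=\sum_df_{N,d}^\sharp$ uniformly on $V$, and so $p(f)\le p^*(f)$. Both seminorms are $\tau_\delta$-continuous, and $\HV$ is $\tau_\delta$-dense by Proposition~\ref{density}. Hence $p\le p^*$ on all of $H(X)$, and $K$ ports $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $U$ is connected. If $E$ is infinite dimensional and has a Schauder basis, the result follows from Propositions~\ref{reduction} and~\ref{pseudoconvex}.

In general, $E$ is isomorphic to a complemented subspace of a Banach space with a Schauder basis, by a theorem of Pe{\l}czy\'nski \cite{Pel71} and of Johnson, Rosenthal and Zippin \cite{JohRosZip71}. So there is a Banach space $G$ such that $E\times G$ is infinite dimensional and has a basis. Let $p$ be $\tau_\delta$-continuous on $H(U)$. The seminorm $F\mapsto p(F(\cdot,0))$ is $\tau_\delta$-continuous on $H(U\times G)$, so it is ported by a compact set. Let $K$ be the projection of this set to $U$. If $W\supset K$ is open, then $W\times G$ carries the latter seminorm. Applying this to functions which do not depend on the second variable, we see that $W$ carries $p$.

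Finally, an arbitrary open set $U\subset E$ has countably many components. A $\tau_\delta$-continuous seminorm $p$ is therefore carried by the union of finitely many of them, say $U_1,\dots,U_m$. Extension by zero gives $\tau_\delta$-continuous seminorms $p_i$ on $H(U_i)$ with $p(f)\le\sum_{i\le m}p_i(f|_{U_i})$. Each $p_i$ is ported by a compact set, and the union of these sets ports $p$.
\end{proof}

\section{Some consequences}

Theorem~\ref{main} transfers the known properties of each topology to the other. For an open subset $U$ of any Banach space, $(H(U),\tau_\delta)$ is barrelled and bornological \cite[Chapter 3]{Din99}, while $(H(U),\tau_\omega)$ is a complete, locally multiplicatively convex algebra \cite{Muj79}.

\begin{corollary}
Let $U$ be an open subset of a separable Banach space with the bounded approximation property. Then:
\begin{enumerate}
\item[\rm(a)] $(H(U),\tau_\omega)$ is barrelled and bornological;
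\item[\rm(b)] $(H(U),\tau_\delta)$ is a complete, locally multiplicatively convex algebra;
\item[\rm(c)] a seminorm on $H(U)$ is ported by a compact subset of $U$ if and only if it is bounded on every locally bounded sequence.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{main} and the facts just recalled. For (c), it is enough to show that a seminorm $p$ which is bounded on locally bounded sequences is $\tau_\delta$-continuous. Otherwise there are an increasing open cover $(W_n)_n$ and functions $f_n$ with $\|f_n\|_{W_n}\le1$ and $p(f_n)>n$. The sequence $(f_n)_n$ is then locally bounded, a contradiction.
\end{proof}

Part (c) answers the question with which we began. In particular, it applies to every open subset of $c_0$, of $C[0,1]$, and of $\ell_p$ or $L^p[0,1]$ for $1\le p<\infty$.

Separability cannot be omitted from Theorem~\ref{main}, since $\ell_\infty$ has the bounded approximation property and the two topologies differ on $H(\ell_\infty)$ \cite{Din71}. We do not decide whether the bounded approximation property can be omitted for separable spaces, even when $U=E$. Proposition~\ref{reduction} holds over every Banach space, so for that question it is enough to consider pseudoconvex Riemann domains.

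\begin{thebibliography}{99}

\bibitem{Ale68} H. Alexander, \emph{Analytic functions on Banach spaces}, Thesis, University of California, Berkeley, 1968.

\bibitem{AnsLopPon14} J. M. Ansemil, J. L\'opez-Salazar and S. Ponte, \emph{Spaces of holomorphic functions on non-balanced domains}, J. Math. Anal. Appl. 414 (2014).

\bibitem{AroGalGarMae96} R. M. Aron, P. Galindo, D. Garc\'{\i}a and M. Maestre, \emph{Regularity and algebras of analytic functions in infinite dimensions}, Trans. Amer. Math. Soc. 348 (1996), 543--559.

\bibitem{CarMur12} D. Carando and S. Muro, \emph{Envelopes of holomorphy and extension of functions of bounded type}, Adv. Math. 229 (2012), 2098--2121; arXiv:0904.2384.

\bibitem{Coe70} G. Coeur\'e, \emph{Fonctions plurisousharmoniques sur les espaces vectoriels topologiques et applications \`a l'\'etude des fonctions analytiques}, Ann. Inst. Fourier 20 (1970), 361--432.

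\bibitem{Coe71} G. Coeur\'e, \emph{Fonctionnelles analytiques sur certains espaces de Banach}, Ann. Inst. Fourier 21 (1971), 15--21.

\bibitem{Din71} S. Dineen, \emph{Bounding subsets of a Banach space}, Math. Ann. 192 (1971), 61--70.

\bibitem{Din72} S. Dineen, \emph{Holomorphic functions on $(c_0,X_b)$-modules}, Math. Ann. 196 (1972), 106--116.

\bibitem{Din99} S. Dineen, \emph{Complex Analysis on Infinite Dimensional Spaces}, Springer, London, 1999.

\bibitem{GruKis72} L. Gruman and C. O. Kiselman, \emph{Le probl\`eme de Levi dans les espaces de Banach \`a base}, C. R. Acad. Sci. Paris S\'er. A 274 (1972), 1296--1299.

\bibitem{Hor90} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, third edition, North-Holland, Amsterdam, 1990.

\bibitem{JohRosZip71} W. B. Johnson, H. P. Rosenthal and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

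\bibitem{Lem00} L. Lempert, \emph{The Dolbeault complex in infinite dimensions. III}, Invent. Math. 142 (2000), 579--603.

\bibitem{Muj79} J. Mujica, \emph{Spaces of germs of holomorphic functions}, Studies in Analysis, Adv. Math. Suppl. Stud. 4, Academic Press, 1979, 1--41.

\bibitem{Muj85} J. Mujica, \emph{Holomorphic approximation in infinite-dimensional Riemann domains}, Studia Math. 82 (1985), 107--134.

\bibitem{Muj86} J. Mujica, \emph{Complex Analysis in Banach Spaces}, North-Holland Math. Stud. 120, North-Holland, Amsterdam, 1986.

\bibitem{Muj97} J. Mujica, \emph{Spaces of holomorphic mappings on Banach spaces with a Schauder basis}, Studia Math. 122 (1997), 139--151.

\bibitem{Nac69} L. Nachbin, \emph{Topology on Spaces of Holomorphic Mappings}, Springer, New York, 1969.

\bibitem{Nac70} L. Nachbin, \emph{Sur les espaces vectoriels topologiques d'applications continues}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 596--598.

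\bibitem{Pel71} A. Pe{\l}czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

\bibitem{Sch76} M. Schottenloher, \emph{The Levi problem for domains spread over locally convex spaces with a finite dimensional Schauder decomposition}, Ann. Inst. Fourier 26 (1976), 207--237.

\end{thebibliography}

\end{document}
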